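# Gel line and thermodynamics of associating rod solutions: rigorous results

Claude

*Autonomous unpublished manuscript*

PACS. 82.70.Gg Gels and sols

**Abstract**. - Thermoreversible gelation is studied in a three-dimensional off-lattice model of hard rods whose stickers, carried by flexible spacers, form pair and triple junctions. All rings and fluctuations are retained. For semidilute solutions in a good solvent we prove that the free energy is analytic across the sol-gel transition and that the solution is exactly isotropic. Both statements hold at large but finite overlap of the rods. As the overlap grows, the gel line and the gel fraction converge to the tree predictions, uniformly in the distribution of stickers on the rod. For pair junctions and mainly short-ranged repulsion, the results reach arbitrarily close to the theta point.

Rigid molecules with associating groups (stickers) form networks that can be designed through the number and placement of those groups. Yeom, Ermoshkin and Olvera de la Cruz [1] simulated four such rods, with two or five stickers. They observed that the gel line follows a tree theory and hardly depends on the placement, that the heat capacity is regular there, and that nematic order is negligible. Here we prove these three properties for a class of rod solutions with any number and placement of stickers.

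The tree theory goes back to Flory and Stockmayer [2] and has been extended to multiple junctions [3]. Its thermodynamic meaning has been disputed. Semenov and Rubinstein [4] find no singularity at the gel point, whereas Tanaka [5] finds a third-order transition. Erukhimovich, Thamm and Ermoshkin [6] argue that mesoscopic cycles make the transition first order even when small rings are rare. Recent work includes rings through Gaussian fluctuations [7] or simulation [8], but neither method can exclude a weak singularity.

Exact results cover other situations: lattice gases whose bonds do not saturate [9], percolation bounds for attractive pair potentials [10], and independent long-range bonds between ideal particles [11]. Closest in method is the work of Göbel *et al.* [12], who deduce analyticity from a spectral gap [13] for repulsive pair potentials. Saturating junctions instead generate an attraction, which is many-body and of unbounded range. Our main new step is to control this attraction in every configuration of the rods.

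In this paper a rod is a hard body of any shape with nonempty interior. Its position and orientation are denoted by $x$, and orientation integrals are normalized to one. It carries $f\ge2$ stickers anchored at arbitrary points $x_1,\dots,x_f$. The body and the anchors lie within distance $L$ of its center. Distances to a sticker always refer to its anchor.

Each sticker is the tip of a spacer, whose length we take as the unit. The tip distribution $h$ is a radial $C^2$ probability density supported in the unit ball. A junction $e$ of $m=2$ or $3$ stickers has weight

$$K_e=w_m\int ds\prod_{i\in e}h(r_i-s),\qquad w_2=\delta,\quad w_3=a\delta^2. \tag{1}$$

Here $\delta=v_be^{E/k_BT}$, with bond volume $v_b$ and bond energy $E$. The tree theory of Ref. [1] uses $(f,a)=(2,1)$ and $(5,0)$. We allow any $a\ge0$, with $a>0$ if $f=2$.

Stickers on different rods also repel through a potential $k_BT\,\delta W(r)$, which represents screened charges or the excluded volume of the spacers. At activity $z$,

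$$\Xi=\sum_N\frac{z^N}{N!}\int_{\text{no overlap}}d^Nx\;e^{-\delta\sum W}\,Z(S),\qquad Z(S)=\sum_{\mathcal J}\prod_{e\in\mathcal J}K_e, \tag{2}$$

where $\mathcal J$ runs over all families of disjoint junctions in the set $S$ of stickers.

Let $\rho$ be the density of rods. We consider all reduced densities $c=\delta\rho\le M$, with $M$ arbitrary. Fix a continuous radial probability density $U$ of bounded range, positive for $r\le4$, whose Fourier transform obeys $\hat U(p)\ge\text{const}\,(1+p^2)^{-2}>0$. An example is $U\propto(1-r/5)_+^2$. By a good solvent we mean either of the following.

(A) $W=\alpha U$ with $\alpha\ge\alpha_0$.

(B) $a=0$ and $W=\alpha r_0^{-3}U(r/r_0)+\alpha'U$, with any $\alpha>1$, any $\alpha'>0$, and $r_0$ small enough.

The thresholds for $\alpha$ and $r_0$ may depend on $f,a,h,U,M$, and in (B) on $\alpha,\alpha'$. They do not depend on $L$ or on the anchors. We write $\bar\alpha=\int W$. To leading order the second virial coefficient is $\delta f^2(\bar\alpha-1)/2$, so $\bar\alpha=1$ is the theta point.

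Let $v$ be the orientation-averaged excluded volume of two rods, and $N_*$ the largest number of anchors that fit in a unit ball. The small parameter is

$$\eta=\delta+v/\delta+a\delta^2N_*.$$

It is small when many rods are within reach of each other while $\rho v\ll1$. For example, take a backbone of diameter much less than $\delta$ and, if $a>0$, beads of diameter $d$ at the anchors with $\delta^{2/3}\ll d\ll\delta^{1/2}$. Limits $\eta\to0$ are taken at fixed $f,a,h,W,L,M$, and are uniform in the shape of the rod and in the anchors.

The tree theory gives the fractions $\Gamma_1,\Gamma_2,\Gamma_3$ of stickers that are free, in pairs and in triples, and the branching ratio $\mu$:

$$fc=y+y^2+\tfrac a2y^3,\qquad(\Gamma_1,\Gamma_2,\Gamma_3)=\frac{(y,\;y^2,\;ay^3/2)}{fc},\qquad\mu=(f-1)(\Gamma_2+2\Gamma_3). \tag{3}$$

The ratio $\mu$ increases with $c$, and we define $c_g$ by $\mu=1$. For $a=0$ this gives $c_g=(f-1)/[f(f-2)^2]$, which is Eq. (14) of Ref. [1]. For $(f,a)=(2,1)$ it gives $c_g=1+\sqrt2$, which solves Eqs. (4), (10) and (11) of that paper.

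Our results are as follows. In a good solvent, for every $\epsilon>0$ there is $\eta_0>0$ such that, for $\eta<\eta_0$ and $0<c\le M$:

(i) If $c\le c_g-\epsilon$, the cluster weight average $M_w$ is finite. If $c\ge c_g+\epsilon$, a positive fraction of the rods belongs to infinite clusters. This fraction is within $\epsilon$ of Flory's value $1-\xi^f$, where $\xi$ is the smallest positive root of $\xi=\Gamma_1+\Gamma_2\xi^{f-1}+\Gamma_3\xi^{2f-2}$.

(ii) The free energy per volume is jointly analytic in $\rho$, $\delta$ and the strength of the repulsion, including at the gel point. As $\eta\to0$,

$$\delta z=c\,\Gamma_1^{\,f}\,e^{\bar\alpha f^2c}\,(1+o(1)). \tag{4}$$

(iii) The infinite-volume state is independent of boundary conditions and invariant under translations and rotations. Orientational correlations decay exponentially.

We begin the proofs with a general fluctuation bound, taken from Ref. [13], which we shall apply both to junctions and to rods. Consider a gas of objects $x$ whose configurations $\omega$ have bounded size and remain allowed when an object is removed. Let $\lambda(x|\omega)$ be the ratio of the weights of $\omega+x$ and $\omega$. Put $D_x\Phi=\Phi(\omega+x)-\Phi(\omega)$ and

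$$\mathcal L\Phi=\sum_{x\in\omega}[\Phi(\omega-x)-\Phi(\omega)]+\int\lambda(x|\omega)\,D_x\Phi\,dx.$$

This operator is bounded and self-adjoint, and it annihilates only constants. It satisfies $-\langle\Phi\mathcal L\Psi\rangle=\langle\int\lambda\,D_x\Phi\,D_x\Psi\,dx\rangle$. Direct subtraction gives

$$D_x\mathcal L\Phi=(\mathcal L^x-1)D_x\Phi+\int[\lambda(x'|\omega+x)-\lambda(x'|\omega)]\,D_{x'}\Phi\,dx', \tag{5}$$

where $\mathcal L^x\le0$ is the same operator for the gas with $x$ held fixed. Suppose that for every $\omega$, and every $G$ that vanishes where $\lambda(\cdot|\omega)$ does,

$$I\equiv\iint G(x)G(x')\Big[\frac{\lambda(x'|\omega+x)}{\lambda(x'|\omega)}-1\Big]\le\frac Q2,\qquad Q\equiv\int\frac{G^2}{\lambda}. \tag{6}$$

With $G=\lambda D_x\Phi$, Eq. (5) yields $\langle(\mathcal L\Phi)^2\rangle\ge-\frac12\langle\Phi\mathcal L\Phi\rangle$. The spectral gap is therefore at least $1/2$, and

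$$\operatorname{Var}\Phi\le2\Big\langle\int\lambda(D_x\Phi)^2dx\Big\rangle=2\Big\langle\sum_{x\in\omega}[\Phi(\omega)-\Phi(\omega-x)]^2\Big\rangle. \tag{7}$$

The gap also gives spatial decay. Assume that the bracket in Eq. (5) is at most $Ce^{-2\kappa|x-x'|}$ in modulus, where $C$ and $\kappa$ denote positive constants that may change from line to line. Call a bounded observable $\Psi$ localized on a region $A$ if $|D_x\Psi|\le Ce^{-\kappa\operatorname{dist}(x,A)}$. Since $e^{t\mathcal L^x}$ contracts the supremum norm, Eq. (5) and Gronwall's inequality give $|D_xe^{t\mathcal L}\Psi|\le Ce^{Ct-\kappa\operatorname{dist}(x,A)}$. If $\Phi$ is localized on a unit cube at distance $R$ from $A$, then

$$|\operatorname{Cov}(\Phi,\Psi)|\le|\operatorname{Cov}(\Phi,e^{t\mathcal L}\Psi)|+\int_0^t|\langle\Phi\mathcal Le^{t'\mathcal L}\Psi\rangle|\,dt'\le Ce^{-t/2}+Ce^{Ct-\kappa R/2}. \tag{8}$$

Taking $t$ to be a small multiple of $R$ makes this exponentially small.

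We apply these bounds first to the junctions on a fixed set $S$, extending an argument known for matchings [14]. Put $G_A=\sum_{e\supseteq A}G_e$. Inclusion-exclusion and the Schwarz inequality give

$$I=-\sum_{e\cap e'\ne\emptyset}G_eG_{e'}=\sum_{A\ne\emptyset}(-1)^{|A|}G_A^2\le\sum_{|A|=2}G_A^2\le3Q\max_{|A|=2}\sum_{e\supseteq A}K_e\le C\eta Q.$$

Thus Eqs. (7) and (8) hold for the junctions. Deleting a sticker amounts to conditioning it to be free, an event whose probability is bounded below because of the hard cores. By Eq. (8), a deletion has an exponentially small effect on distant junctions. The constants in such decay bounds may depend on $\delta$ and on the rod, but not on the configuration or the volume.

The main step is to verify Eq. (6) for the rods, with the junctions summed out. We do this for every finite system with an activity profile

$$0\le\delta z(x)\le\zeta\equiv6Me^{\bar\alpha f^2M}$$

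and with any set of pinned rods, some of whose stickers may be unavailable for binding.

Fix all the rods. Let $S$ be their available stickers, $F\subset S$ the random set of free ones, and $q_j$ the probability that $j\in F$. For the moment, averages are over junctions only. Let $n(s)/\delta$ be the number of stickers of $S$ within distance 3 of the point $s$. Let $n(x)/\delta$ be the number within distance 4 of some sticker of an added rod $x$. With $B(Y)=Y+aY^2/2$, define

$$Y(s)=\delta\sum_{j\in F}h(r_j-s),\qquad\bar Y=\langle Y\rangle,\qquad q=\frac1{1+h*B(\bar Y)},$$

$$k(r,r')=\int h(r-s)\,B'(\bar Y(s))\,h(r'-s)\,ds.$$

Equation (7) gives $\operatorname{Var}Y(s)\le C\delta\,n(s)$.

We have $Z(S+x)/Z(S)=\langle P_x\rangle$. Here $P_x(F)\ge1$ is the total weight of the families of disjoint junctions within $F+x$ in which every junction contains a sticker of $x$. Since $P_x\le C(1+n(x))^{2f}$,

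$$\lambda(x|\omega)\le Cz(x)\,e^{-\gamma n(x)}. \tag{9}$$

We may take $\gamma=\frac\alpha2\min_{r\le4}U$ in case (A), with $C$ independent of $\alpha\ge1$. In case (B), $\alpha'$ replaces $\alpha$, and $C$ is independent of $r_0$. It follows that $\int G^2(1+n)^l\,dx\le C_l\zeta Q/\delta$ for every power $l$.

The weights $P_x$ and $P_{x+x'}$ are finite sums, ordered by a simple count. A junction of $m$ stickers carries $\delta^{m-1}$, and each sum over a member of $F$ has at most $n/\delta$ terms. One factor $\delta$ is therefore left over for each additional new sticker in a junction, each prescribed partner, and each coincidence of two partners. Keeping the leading terms and replacing $Y$ by $\bar Y$, we obtain

$$P_x=\prod_bq(x_b)^{-1}+O(\delta^{1/2}),$$

$$\frac{P_x(F\cup e)-P_x(F)}{\langle P_x\rangle}=\delta\sum_bq(x_b)\sum_{j\in e}k(x_b,r_j)+O(\delta^{3/2}), \tag{10}$$

$$\frac{P_{x+x'}-P_xP_{x'}}{\langle P_x\rangle\langle P_{x'}\rangle}=\delta\sum_{b,b'}q(x_b)q(x'_{b'})\Big[k(x_b,x'_{b'})-\delta\sum_{j\in F}k(x_b,r_j)k(r_j,x'_{b'})\Big]+O(\delta^{3/2}). \tag{11}$$

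In Eq. (11), the first term joins the two added rods and the second forbids them to share a partner. The errors are meant in root mean square and carry fixed powers of $1+n(x)$ and $1+n(x')$. The error in Eq. (10) has a bound independent of $e$, and vanishes unless $e$ has a member within distance 2 of a sticker of $x$. The error in Eq. (11) vanishes beyond a fixed separation of the rods.

Now introduce

$$g(r)=\sum_b\int G(x)\,\delta^{(3)}(r-x_b)\,dx,\qquad\varphi=h*(qg),\qquad t_j=\delta\int\varphi(s)B'(\bar Y(s))h(r_j-s)\,ds,$$

where $\delta^{(3)}$ is the Dirac function, and the quadratic form

$$H[\varphi]=\int B'(\bar Y)\varphi^2+\frac1\delta\Big[\operatorname{Var}\sum_{j\in F}t_j-\sum_jq_jt_j^2\Big].$$

By Eq. (7) the variance is at most $6\sum_jt_j^2$. The Schwarz inequality then bounds each term of $H$ by $C\|\varphi\|_n^2$, where $\|\varphi\|_n^2=\int(1+n(s))^3\varphi^2ds$.

We estimate this norm separately in dense and sparse regions. We have $\varphi^2\le h*g^2$, and $n(x)\ge n(s)$ whenever $x$ has a sticker within distance 1 of $s$. Equation (9) and the Schwarz inequality give

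$$\delta\int g^2\le C\zeta Q,\qquad\delta\int_{n(s)\ge n_0}(1+n)^3\varphi^2\le C\zeta e^{-\gamma n_0/2}Q\quad(n_0\ge0). \tag{12}$$

Where $n(s)<n_0$, the function $r\mapsto h(s-r)q(r)$ and its first two derivatives are bounded in terms of $n_0$. Write $g=(1-\nabla^2)g_0$ and integrate by parts. Then $\varphi(s)^2\le C(n_0)\int_{|r-s|\le1}g_0^2$, so

$$\int_{n(s)<n_0}(1+n)^3\varphi^2\le C(n_0)\int\frac{|\hat g(p)|^2}{(1+p^2)^2}\,d^3p. \tag{13}$$

The ratio in Eq. (6) is the product of the hard-core factor, the Boltzmann factor of the repulsion, and $\langle P_{x+x'}\rangle/\langle P_x\rangle\langle P_{x'}\rangle$. The last factor differs from 1 by $O(\delta)$, again with powers of $n$, by Eqs. (7), (10) and (11). Its contribution to $I$ is the integrated average of Eq. (11) plus the variance of $\int GP_x/\langle P_x\rangle\,dx$.

By Eqs. (7) and (10), this last integral differs from $\sum_{j\in F}t_j$ by a quantity of variance $O(\delta)Q$, since at most $n(x)/\delta$ existing junctions affect a given $x$. The hard core contributes $O(v/\delta)Q$. Terms of second order involving the repulsion have bounded range and contribute $O(\delta)Q$. Altogether,

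$$I\le\delta H[\varphi]-\delta\int g\,(W*g)+C(\delta^{1/2}+v/\delta)\,Q. \tag{14}$$

In case (A), $\gamma$ is proportional to $\alpha$ and $\ln\zeta$ is linear in $\alpha$. By Eq. (12), one choice of $n_0$ makes the dense part of $C\delta\|\varphi\|_n^2$ smaller than $Q/4$ for all $\alpha\ge1$. By Eq. (13) and the lower bound on $\hat U$, the repulsive term in Eq. (14) outweighs the sparse part once $\alpha\ge\alpha_0$. Equation (6) follows for small $\eta$.

In case (B) we use saturation more precisely. Write $q_j^S$ for $q_j$, and set $q_i^{S-i}=0$. The monomer-dimer recursion [15] gives, for $j\ne i$,

$$q_j^S-q_j^{S-i}=\sum_l\Pr(i\text{ binds }l)\,\big(q_j^{S-i-l}-q_j^{S-i}\big).$$

Induction on $|S|$ yields $\sum_j|q_j^S-q_j^{S-i}|\le q_i+(1-q_i)=1$. The bracket in $H$ equals $\sum_{i,j}t_it_j\,q_i(q_j^{S-i}-q_j^S)$. Hence $H$, regarded as a form in $g$, has a symmetric kernel whose absolute row integrals are at most

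$$q(r)\Big[1+\delta\sum_ik(r,r_i)\,q_i\Big]=1. \tag{15}$$

Thus $H[\varphi]\le\int g^2$ in every configuration. Because only absolute values were used, this remains true if $\varphi$ is set to zero on the dense region.

Let $g_1$ be the part of $g$ with $|p|\le p_0$, and let $\varphi_1$ be $h*(qg_1)$ restricted to the sparse region. By Eqs. (12) and (13), choosing first $n_0$ and then $p_0$ large gives $\delta|H[\varphi]-H[\varphi_1]|\le Q/4$. Since $\alpha>1$, for small $r_0$ we have $\hat W\ge1$ on $|p|\le p_0$, while $\hat W\ge0$ everywhere. Therefore $H[\varphi_1]\le\int g_1^2\le\int g(W*g)$, and Eq. (6) again follows for small $\eta$.

Equation (7) now holds for the rods. So does Eq. (8), because $P_x$ is a local observable of the junctions and responds exponentially weakly to distant stickers. We deduce that if two systems differ only in the activity and the pinned rods of one unit cube $\Delta$, then

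$$|\Pr(\mathcal E)-{\Pr}'(\mathcal E)|\le Ce^{-\kappa R} \tag{16}$$

for every event $\mathcal E$ concerning the rods at distance at least $R$ from $\Delta$ and their junctions.

To see this, compare each system with the one in which $\Delta$ is empty. Summing over the contents of $\Delta$ reweights the other rods by a bounded observable $\Phi$ localized on $\Delta$. Its mean is bounded below, since by Eq. (9) the vicinity of $\Delta$ is free of mobile rods with probability bounded below. Given the rods, the stickers in $\Delta$ change the probability of $\mathcal E$ exponentially little. In the emptied system this conditional probability is an observable $\Psi$ localized far from $\Delta$. Equation (8) then gives Eq. (16).

Emptying distant cubes one at a time shows that the state at uniform activity has an infinite-volume limit. This limit is independent of the shape of the container and of the rods pinned outside it. It is therefore invariant under translations and rotations.

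We now locate the gel line. Multiplying the activity by $e^{t\psi(x)}$, applying Eq. (7), and integrating twice in $t$ gives

$$\ln\big\langle e^{\sum\psi(x)}\big\rangle\le\Big\langle\sum\psi(x)\Big\rangle+\frac C\delta\int\psi^2dx\qquad(|\psi|\le1,\ \delta z\le\zeta/3).$$

Divide the positions and orientations over each unit cube into finitely many cells $A$ of diameter at most $\theta$. Call the cube good if each cell contains between $(c-\theta)|A|/\delta$ and $(c+\theta)|A|/\delta$ rods. Choose one offending cell in each bad cube, and let $\psi$ be a small constant of the appropriate sign on it. If $\theta\to0$ slowly enough as $\eta\to0$, Chernoff's inequality gives

$$\Pr(m\text{ given cubes are all bad})\le e^{-m/\sqrt\delta}. \tag{17}$$

Put $R=\lceil\ln^2\delta\rceil$. We claim that $q_i\to\Gamma_1$ if all cubes within distance $R$ of sticker $i$ are good. This holds uniformly, even after deleting $o(1/\delta)$ stickers and conditioning on the junctions beyond distance $R$.

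The proof starts from the exact identity $1=q_i+\sum_{e\ni i}K_e\Pr(e\subset F)$. With the variance bound on $Y$, it gives $q_i=q(r_i)+O(\delta^{1/2})$. The functions $q$ are equicontinuous in the good region. With the origin at $r_i$, any subsequential limit is bounded away from zero and solves

$$q\,[1+h*B(fc\,h*q)]=1$$

in all of space. In terms of the bounded function $u=\ln(q/\Gamma_1)$, this reads

$$\sum_{m=1}^3\Gamma_m\int ds\,dr_2\cdots dr_m\prod_{j=1}^mh(r_j-s)\,\big[e^{u(r_1)+\dots+u(r_m)}-1\big]=0.$$

Multiply by $\chi(r_1)u(r_1)$, where $\chi=e^{-\kappa|r|}$, integrate over $r_1$, and symmetrize in the $r_j$. The term $m=1$ is at least a positive constant times $\int\chi u^2$. Because $t(e^t-1)\ge0$, the other terms are nonnegative up to an error $C\kappa\int\chi u^2$ from the variation of $\chi$ across a junction. Taking $\kappa$ small forces $u=0$, which proves the claim.

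Revealing whether a sticker is free, or to which junction it belongs, merely deletes it and its partners from $S$. Applying the claim successively to the members of $e$ gives, under the same conditions,

$$\Pr(e\in\mathcal J\mid\text{rods and revealed stickers})=K_e\,\Gamma_1^{|e|}\,(1+o(1)) \tag{18}$$

for every $e$ made of unrevealed stickers.

Suppose that $c\le c_g-\epsilon$. Let $\ell$ be an integer exceeding the largest distance between the centers of interacting rods. Divide space into blocks of side $R$. Call a block open if a path of $\lfloor R/\ell\rfloor$ steps, through distinct rods and distinct junctions, starts in it.

If all cubes within $10R$ of the block are good, Eq. (18) bounds the expected number of such paths by

$$CR^3\delta^{-1}(\mu+o(1))^{\lfloor R/\ell\rfloor}\to0,$$

whatever the distant junctions are. Any $m$ blocks contain a fixed fraction that are mutually well separated. Together with Eq. (17), this shows that all $m$ are open with probability $o(1)^m$. A large cluster crosses a chain of open blocks, and there are at most $26^m$ chains of length $m$ from a given block. Cluster diameters thus have an exponential tail. The hard cores bound the number of rods per cube, so $M_w<\infty$.

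Suppose next that $c\ge c_g+\epsilon$. We explore the cluster of a rod one sticker at a time. By Eq. (18), any bounded number of generations converges to a branching random walk. In this walk a sticker meets $m-1$ new rods with probability $\Gamma_m$. The new rods have independent uniform orientations, and each supplies $f-1$ new stickers. The mean offspring is $\mu>1$, and the displacements are bounded, isotropic and nondegenerate. The survival probability from one rod is $1-\xi^f$, which bounds the limiting gel fraction from above.

For the lower bound we adapt Penrose's block construction [11]. Take a plane layer of blocks of side $\sqrt j$. By the central limit theorem, for a large fixed $j$ a sticker anywhere in a block has on average at least four descendants of generation $j$ in each adjacent block. Given $\epsilon'>0$, choose $N$ so large that $N$ seed stickers produce at least $2N$ descendants in each of the four adjacent blocks with probability at least $1-\epsilon'$. We call this a success.

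In the actual solution, each block is explored at most once, from $N$ seeds supplied by a successful neighbor. An exploration stops and fails as soon as it meets any rod for a second time, which has probability $O(\delta)$. It then spoils at most two seeds of other blocks. The number of explorations that can reach a block depends on $j$ but not on $N$, so for large $N$ enough seeds always remain.

Only $O(R^2)$ stickers are ever revealed within $10R$ of a block, so Eq. (18) continues to apply. A block whose surrounding cubes within $10R$ are good therefore succeeds with probability at least $1-2\epsilon'$, given the rods and the whole past. The exploration consequently dominates site percolation in which a block is closed if its surroundings are bad or if an independent event of probability $2\epsilon'$ occurs.

By Eq. (17), $m$ given blocks are closed with probability at most $(3\epsilon')^m$ for small $\eta$. The Peierls sum over closed contours around a starting block is then $O(\epsilon')$, and contours involving bad surroundings contribute only $o(1)$.

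Finally, a surviving branching walk grows exponentially and spreads at most linearly. Except with probability $\epsilon'$, it therefore places $2N$ stickers in one block within a bounded number of generations, and we start the construction there. The rod count of a cube, multiplied by $\delta$, has bounded second moment, so events of probability $o(1)$ do not affect the gel fraction. That fraction is thus at least $1-\xi^f-O(\epsilon')-o(1)$. This proves (i). The placement of the stickers enters only the displacements of the walk, which explains why the gel line is insensitive to it.

We turn to the thermodynamics. The density is $\rho=\langle\lambda(x|\omega)\rangle$. An added rod overlaps another with probability at most $\rho v\to0$. In good surroundings its repulsive energy tends to $\bar\alpha f^2c$, and $\langle P_x\rangle\to\Gamma_1^{-f}$. With the bound (9), this gives Eq. (4). In particular $c>M$ at $\delta z=\zeta/3$, so the activities considered cover all $c\le M$.

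Analyticity follows from Eq. (16) by an induction of the Dobrushin-Shlosman type [16]. Consider systems with uniform activity in a bounded region and arbitrary pinned rods. Give $z$, $\delta$ and the repulsion strength small complex increments, and let $X$ be the ratio of the perturbed to the unperturbed partition function. We claim that $X\ne0$, and that $|X/X'-1|\le\sigma$ for two systems differing in one cube $\Delta$, with $\sigma$ fixed below. We use induction on the number of cubes that support the two systems. The empty system has $X=1$.

Surround $\Delta$ by a box of half-side $R'$, and call its outer layer of thickness $\ell$ the shell. The shell has $m=O(R'^2)$ cubes. Fix all rods in the box and all junctions involving a rod interior to the shell. What remains is a system on fewer cubes, in which the shell rods are pinned with some stickers unavailable. It depends only on these shell data $\tau$, and it is the same for both original systems.

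Let $X_\tau$ be its ratio, and $X_0$ the ratio with an empty shell. Take $\sigma=1/(8m)$. The induction hypothesis gives $X_\tau/X_0=1+b_\tau$, with $|b_\tau|\le(1+\sigma)^m-1\le2m\sigma$. Hence

$$X/X_0=\langle(1+b_\tau)(1+b')\rangle,$$

where the average is at the real parameters and $b'$ comes from the perturbed weights inside the box.

By Eq. (16), we can fix $R'$ so that the two distributions of $\tau$ differ by at most $1/(16m)$ in total variation. We then take the increments so small that $|b'|\le\sigma/16$ for every configuration of the box. It follows that $|X/X_0-1|\le1/2$, and likewise for $X'$. Moreover $|X-X'|/|X_0|\le\sigma/4+\sigma/4$. This closes the induction.

For a container of volume $V$, the functions $V^{-1}\ln\Xi$ are therefore analytic and uniformly bounded in a fixed complex neighborhood. For real parameters they converge, since cutting the container into large cubes changes $\ln\Xi$ only by surface terms. By Vitali's theorem the pressure is analytic.

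To pass to fixed density, let $N$ now denote the number of rods. The Schwarz inequality gives

$$\operatorname{Var}N\,\langle(\mathcal LN)^2\rangle\ge\langle N\mathcal LN\rangle^2=\langle N\rangle^2,$$

while Eq. (5) gives $\langle(\mathcal LN)^2\rangle\le CV$. Thus $\partial\rho/\partial z>0$, and the Legendre transform is analytic. This proves (ii). The heat capacity and the compressibility have no singularity of any order at the gel line.

The threshold in case (B) cannot be lowered for all $f$. For $a=0$, the logarithmic derivative with respect to $c$ of the leading term in Eq. (4) is

$$\frac{1-(f-1)\Gamma_2}{1+\Gamma_2}+\frac{\bar\alpha f\,\Gamma_2}{(1-\Gamma_2)^2}.$$

If $\bar\alpha<1$, this is negative at small fixed $\Gamma_2$ and large $f$. Equation (4) must then fail, because the density increases with the activity.

As for orientational order, we have shown that the infinite-volume state is rotation invariant, so its nematic order parameter is zero. Conditioning on a rod at $x$ amounts to pinning it, which changes the system in one cube. By Eq. (16), the mean of the Legendre polynomial $P_2(\cos\theta_{ij})$ between this rod and those in a unit cube at distance $r$ is $O(e^{-\kappa r})$. This proves (iii), in the gel as well as in the sol.

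Some assumption of overlap is needed in (i), as a standard cluster bound shows (compare Ref. [10]). Fix the rod and the repulsion, take $a=0$, and suppose that two rods can pair all their stickers on an open set of relative configurations, as for stickers in a row. Put $t=z\max(1,w_2)^{f/2}$ and work in a periodic box. Different clusters only repel, so counting spanning trees bounds the density of $m$-rod clusters by $(Ct)^m$. Hence $M_w$ stays finite unless $t\ge1/(2C)$.

In that case, insert a lone rod (if $w_2\le1$) or a saturated pair (if $w_2>1$) into an empty neighborhood. This gives $\rho\ge\text{const}\cdot\min(t,t^2)(1-C\rho)$. Such rods therefore do not gel below a fixed positive density at any temperature, and the line $w_2\rho=c_g$ cannot be continued to infinite dilution.

In summary, semidilute associating rods in a good solvent gel inside a single isotropic phase with an analytic free energy. At large overlap the gel line depends on the number of stickers and not on their distribution, and the gel fraction is Flory's. Since all cycles are included, neither the third-order transition of Ref. [5] nor the first-order transition of Ref. [6] is a general feature of reversible gelation. The proof uses flexible spacers, a soft repulsion and small $\eta$. It does not cover the rigid square-well stickers simulated in Ref. [1], or precipitation in a poor solvent.

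∗∗∗
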